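# Large deviations for stochastic flows without loss of derivatives: the sharp condition and the optimal moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Dupuis and Maroulas proved that a Brownian flow with $C^{k,\delta}$ local characteristics satisfies a small-noise large deviation principle in the $C^{k-1}$ topology. We prove it in the $C^k$ topology. The drift need only be $C^k$, and the $k$-th derivatives of the diffusion coefficient need only have a modulus of continuity $\omega$ with $\int_0\omega(r)\,dr/(r\sqrt{\log(1/r)})<\infty$. This condition on $\omega$ is necessary, even for flows already known to consist of $C^k$ diffeomorphisms. We also prove the principle in a non-separable space with optimal moduli of continuity in time and space.

## 1. Setting and results

Fix $d,k\ge1$ and independent Brownian motions $\beta_l$, $l\ge1$. Let $b_t(x)\in\mathbb R^d$ and $\sigma_t(x)=(\sigma_{l,t}(x))_l\in\ell^2(\mathbb R^d)$ be measurable on $[0,1]\times\mathbb R^d$. For $0<\varepsilon\le1$, define $X^\varepsilon=(\phi^\varepsilon,F^\varepsilon)$ by
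$$
F^\varepsilon_t(x)=\int_0^t b_s(x)\,ds+\sqrt\varepsilon\int_0^t\sigma_s(x)\,d\beta_s,
$$
$$
\phi^\varepsilon_t(x)=x+\int_0^t b_s(\phi^\varepsilon_s(x))\,ds+\sqrt\varepsilon\int_0^t\sigma_s(\phi^\varepsilon_s(x))\,d\beta_s .
$$
For $u\in L^2([0,1];\ell^2)$, let $\Phi(u)=(\phi^u,F^u)$ be the pair obtained by replacing $\sqrt\varepsilon\,d\beta_s$ with $u_s\,ds$. Put
$$I(X)=\inf\{\tfrac12\|u\|_{L^2}^2:\Phi(u)=X\}.$$

Let $W_k=C([0,1];C^k(\mathbb R^d;\mathbb R^d))$ and $\hat W_k=C([0,1];G^k)$, where $G^k$ is the group of $C^k$ diffeomorphisms of $\mathbb R^d$. Convergence is locally uniform in $x$. The topology of $\hat W_k$ is the one it inherits from $W_k$ [BDM, Lemma 4.11]. Every large deviation principle (LDP) below has speed $1/\varepsilon$.

### Previous results

Suppose that $b$ and the covariance $a_t(x,y)=\sigma_t(x)\sigma_t(y)^*$ are bounded in Kunita's classes $C^{k,\delta}$ and $\widetilde C^{k,\delta}$, with $0<\delta\le1$. Then $X^\varepsilon\in\hat W_k\times W_k$ [K].

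* Budhiraja, Dupuis and Maroulas [BDM, Theorem 3.2] proved the LDP in $\hat W_{k-1}\times W_{k-1}$, extending results for finitely many Brownian motions [MNS, BS, BC]. They identified tightness as the obstacle to reaching $\hat W_k\times W_k$.
* Heida and Röger [HR, Theorem 2.5] improved the topology to $C^\gamma([0,1];C^{k-1,\eta})$ for all $\gamma<1/2$ and $\eta<1$, assuming $k\ge4$ and compactly supported coefficients. This is the smallest loss of spatial regularity that I know of in the literature. It does not reach the $k$-th derivative.
* Dereich and Dimitroff [DD] and Bailleul and Riedel [BR] obtained LDPs by rough path methods, which require more than two derivatives of the driving field.
* Ren and Zhang [RZ] treated flows of homeomorphisms with non-Lipschitz coefficients. Eddahbi and Ouknine [EO] treated a single diffusion in Besov–Orlicz norms in time.

### Notation

A *modulus* is a continuous, concave, nondecreasing function $m$ on $[0,\infty)$ that is constant on $[1,\infty)$ and has $m(0)=0<m(1)$. It is subadditive, $m(r)/r$ is nonincreasing, and $m(r)\ge m(1)(r\wedge1)$. For a closed ball $Q$ and $f\in C^k$, set
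$$
\|f\|_{k;Q}=\max_{|\alpha|\le k}\sup_Q|\partial^\alpha f|,\qquad
[f]_{m;Q}=\sup_{x\ne y\in Q}\frac{|f(x)-f(y)|}{m(|x-y|)},
$$
$$
\|f\|_{k,m;Q}=\|f\|_{k;Q}+\max_{|\alpha|\le k}[\partial^\alpha f]_{m;Q}.
$$
We omit $Q$ when the suprema are over the whole space.

Write $L(r)=\log(e/r)$ and $\psi(h)=\sqrt{hL(h)}$. For a modulus $\omega$ and $r\le1$, define
$$
\Omega(r)=\Omega_\omega(r)=\int_0^r\sqrt{L}\,d\omega
=\omega(r)\sqrt{L(r)}+\frac12\int_0^r\frac{\omega(v)}{v\sqrt{L(v)}}\,dv,
$$
and put $\Omega(r)=\Omega(1)$ for $r>1$. *Dudley's condition* is
$$\int_0^1\frac{\omega(r)}{r\sqrt{\log(e/r)}}\,dr<\infty.\tag{D}$$
Under (D), $\Omega$ is a modulus. If $\omega(r)=r^\delta$, then $\Omega(r)\asymp r^\delta\sqrt{L(r)}$. If $\omega\asymp L^{-p}$, then (D) holds exactly when $p>1/2$.

We use the following global assumption.

**(G)** For some $\kappa\in L^1[0,1]$, we have $|b_t(x)|\le\kappa(t)(1+|x|)$ and $|\sigma_t(x)|^2\le\kappa(t)(1+|x|)^2$. Each $\phi^\varepsilon$ has a jointly continuous version consisting of homeomorphisms of $\mathbb R^d$.

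The second sentence is automatic for globally Lipschitz coefficients [K, Theorem 4.5.1].

### New results

**Theorem 1 (no loss of derivatives).** Assume (D), (G), and that for every ball $Q$,
$$\int_0^1\big(\|b_t\|_{k;Q}+\|\sigma_t\|_{k,\omega;Q}^2\big)\,dt<\infty.$$
Then $X^\varepsilon\in\hat W_k\times W_k$ almost surely, and $X^\varepsilon$ satisfies the LDP in $\hat W_k\times W_k$ with good rate function $I$.

**Theorem 2 (endpoint topology).** Assume (D) and (G). Let $\omega_b$ be a modulus with $\omega_b=o(\Omega)$ at $0$, for example $\omega_b=\omega$. Suppose that for every ball $Q$,
$$\sup_t\big(\|b_t\|_{k,\omega_b;Q}+\|\sigma_t\|_{k,\omega;Q}\big)<\infty.$$
Then $X^\varepsilon$ lies almost surely in the Fréchet space defined by the seminorms
$$
\mathcal N_Q(X)=\|X_0\|_{k,\Omega;Q}+\sup_{s<t}\frac{\|X_t-X_s\|_{k,\Omega;Q}}{\psi(t-s)},
$$
and satisfies the LDP there with good rate function $I$.

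This space is not separable. The lower bound holds for inner probabilities and the upper bound for outer probabilities.

The hypothesis of [BDM] implies that of Theorem 2 with $\omega=\omega_b=r^\delta$. Indeed, $|\partial^\alpha\sigma(x)-\partial^\alpha\sigma(y)|^2$ is the trace of a rectangular increment of $\partial_x^\alpha\partial_y^\alpha a$. Under their hypothesis the LDP therefore holds in $C^\gamma([0,1];C^{k,\eta}_{\rm loc})$ for all $\gamma<1/2$ and $\eta<\delta$. It also holds with the endpoint moduli $\sqrt{hL(h)}$ and $r^\delta\sqrt{L(r)}$.

The time modulus $\psi$ is optimal by Lévy's modulus theorem. The next theorem treats the spatial conditions. Its examples are autonomous and globally Lipschitz, and satisfy $\|\sigma\|_{k,\omega}<\infty$.

**Theorem 3 (sharpness).** Let $k\ge1$ and let $\omega$ be any modulus.

1. If (D) fails, there is an equation on $\mathbb R^2$, with constant drift and one Brownian motion, for which every $\phi_1^\varepsilon$ is almost surely not $C^k$. There is also a driftless equation on $\mathbb R$ for which every $F_1^\varepsilon$ is almost surely not $C^k$.
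2. If (D) fails, there is an equation on $\mathbb R^4$, with constant drift and three Brownian motions, for which $X^\varepsilon\in\hat W_k\times W_k$ almost surely for every $\varepsilon$, but $\phi^\varepsilon$ satisfies no LDP in $\hat W_k$ with a good rate function.
3. If (D) holds and $m$ is a modulus with $\liminf_{r\to0}m(r)/\Omega(r)=0$, there is an equation on $\mathbb R^2$, with constant drift and one Brownian motion, for which every $\phi_1^\varepsilon$ is almost surely not in $C^{k,m}_{\rm loc}$.
4. Theorem 2 is false if $\omega_b=o(\Omega)$ is replaced by $\omega_b=\Omega$.

Adding inert coordinates to the examples in part 1 shows that, in every dimension, Theorem 1 holds for a modulus $\omega$ if and only if $\omega$ satisfies (D). Section 6 gives applications to isotropic flows and image matching.

**Method.** We use Dudley's chaining [Du]. See Cox and van Winden [CW] for sharp bounds of this kind on stochastic integrals with a given integrand. Derivatives of a flow need not have Gaussian tails, and the modulus of the drift may be too weak to survive chaining. We therefore write the whole $k$-jet as the solution of one linear system, factor out its noise part, and chain only that factor, up to a stopping time. The flow property then gives a global estimate.

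## 2. Chaining

We repeatedly use the exponential inequality
$$\mathbb P\big(\sup_t|N_t|>\mu\sqrt{2v}\big)\le2e^{-\mu^2}\tag{1}$$
for a continuous real martingale with $N_0=0$ and $\langle N\rangle\le v$.

**Lemma 4.** Let $\omega$ satisfy (D). Let $\xi$ be a continuous random field on a closed ball $Q\subset\mathbb R^d$, with values in a separable Banach space. Suppose that
$$\mathbb P\big(|\xi(x)-\xi(y)|>\mu\,\omega(|x-y|)\big)\le Ke^{-\mu^2}\qquad(x,y\in Q,\ \mu\ge1).$$
Then for each $\lambda\ge1$, with probability at least $1-Ke^{-\lambda^2}$,
$$|\xi(x)-\xi(y)|\le C\big(\lambda\omega(|x-y|)+\Omega(|x-y|)\big)\quad\text{for all }x,y\in Q.$$
The constant $C$ depends only on $Q$.

*Proof.* Put $w_j=2^{-j}\omega(1)$ and $r_0=1$. For $j\ge1$ define $r_j$ by $\omega(r_j)=w_j$. Concavity gives $r_{j+1}\le r_j/2$. Choose $r_j$-nets $D_j\subset Q$ with $|D_j|\le Cr_j^{-d}$, and let $\pi_jx$ be a nearest point of $D_j$ to $x$.

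Set $\mu_j=\lambda+C_1\sqrt{L(r_{j+1})}$. Consider the event that, for every $j$,
$$|\xi(x)-\xi(y)|\le3w_j\mu_j\quad\text{whenever }x,y\in D_j\cup D_{j+1}\text{ and }\omega(|x-y|)\le3w_j.$$
For $C_1=C_1(Q)$ large, its complement has probability at most
$$Ke^{-\lambda^2}\sum_jCr_{j+1}^{-2d}(r_{j+1}/e)^{C_1^2}\le Ke^{-\lambda^2}.$$

On this event, let $r=|x-y|>0$ and choose $i$ with $w_{i+1}<\omega(r)\le w_i$. Join $\pi_ix$ to $\pi_iy$, and follow the sequences $\pi_jx\to x$ and $\pi_jy\to y$. By subadditivity of $\omega$, every link is one of the pairs above. Hence
$$|\xi(x)-\xi(y)|\le9\sum_{j\ge i}w_j\mu_j.$$
Finally, $\sum_{j\ge i}w_j\le4\omega(r)$, and
$$\sum_{j\ge i}w_j\sqrt{L(r_{j+1})}\le4\sum_{j\ge i}\int_{r_{j+2}}^{r_{j+1}}\sqrt L\,d\omega\le4\Omega(r).\qquad\blacksquare$$

## 3. Exponential estimates for the flow

In this section $\omega$ satisfies (D), and $\omega_b$ is an arbitrary modulus. We assume:

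**(S)** The coefficients vanish outside a fixed compact subset of the interior of a ball $Q$, and $\sup_t(\|b_t\|_{k,\omega_b}+\|\sigma_t\|_{k,\omega})\le K$.

Extend the coefficients by zero for $t>1$. Unless indicated otherwise, constants depend only on $d,k,Q,K,\omega,\omega_b$. Put
$$m_\varepsilon=\omega+\omega_b+\sqrt\varepsilon\,\Omega,\qquad\psi_\varepsilon(h)=\sqrt{h(1+\varepsilon L(h))}.$$
We drop the superscript $\varepsilon$ from $\phi$ and $F$, and write $\phi_{s,t}$ for the flow started at time $s$.

**Proposition 5.** Assume (S), and suppose also that the coefficients are smooth in $x$ with bounded derivatives of every order. There are constants $c_0\in(0,1]$ and $C$, independent of these additional bounds, with the following property. If $t_0\in[0,1]$ and $0<\sqrt h\le\theta\le c_0$, then outside an event of probability at most $C\exp(-\theta^2/(\varepsilon h))$,
$$
\|\phi_{t_0,t}-\mathrm{id}\|_{k,m_\varepsilon}+\|F_t-F_{t_0}\|_{k,m_\varepsilon}\le C\theta,
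\qquad\sup_x|\nabla\phi_{t_0,t}(x)-\mathrm{Id}|\le\tfrac12
$$
for all $t\in[t_0,t_0+h]$.

*Proof.* Take $t_0=0$. By [K, Section 4.6], the flow is smooth and its derivatives solve the differentiated equations. Matrices carry the operator norm.

*Step 1: a linear system.* Let $Z_t(x)$ be the finite vector with the following entries:

* the constant $1$;
* the components of $\phi_t(x)-x$;
* the components of $\partial^\alpha F_t(x)$ for $|\alpha|\le k$;
* all monomials $\prod_j\partial^{\alpha_j}\phi_t^{i_j}(x)$ with $|\alpha_j|\ge1$ and weight $\sum_j|\alpha_j|\le k$.

Its initial value $z_0$ does not depend on $x$. By the chain rule and Itô's product rule, the differential of a monomial is a linear combination of monomials of the same weight. Therefore
$$dZ=BZ\,dt+\sqrt\varepsilon\sum_lA_lZ\,d\beta_l .$$
The entries of $A_l$ are fixed linear combinations of $\partial^\alpha\sigma_l^i$, $|\alpha|\le k$, evaluated at $x$ or $\phi_t(x)$. The entries of $B$ are fixed linear combinations of $\partial^\alpha b^i$ and $\varepsilon\sum_l\partial^\alpha\sigma_l^i\,\partial^{\alpha'}\sigma_l^{i'}$, with $|\alpha|,|\alpha'|\le k$, evaluated at the same points.

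Let $U$ be the matrix solution of
$$dU=\sqrt\varepsilon\sum_lA_lU\,d\beta_l,\qquad U_0=\mathrm{Id}.$$
The $\ell^2$-valued coefficient $A=(A_l)$ is bounded, and it is Lipschitz in $x$ in every $L^p(\mathbb P)$. The Burkholder–Davis–Gundy inequality, Gronwall's lemma and Kolmogorov's criterion thus give a jointly continuous version of $U$. Outside the interior of $Q$ we have $U=\mathrm{Id}$ and $Z=z_0$.

Let $\tau$ be the minimum of $h$ and the first time that
$$\sup_x\max\big(|U_t(x)-\mathrm{Id}|,\ |\nabla\phi_t(x)-\mathrm{Id}|\big)\ge\tfrac12.$$
For $t\le\tau$, we have $|U_t|,|U_t^{-1}|\le2$, and $\phi_t$ is $2$-Lipschitz. Consequently
$$\|A_t\|_{0,\omega}+\|B_t\|_{0,\omega+\omega_b}\le C\qquad(t\le\tau).\tag{2}$$

*Step 2: the noise factor.* Fix $x,y$. Put $S=U(x)^{-1}U(y)$ and $\Delta_l=A_l(y)-A_l(x)$. Itô's formula gives
$$
dS=\sqrt\varepsilon\sum_lU(x)^{-1}\Delta_lU(y)\,d\beta_l-\varepsilon\sum_lU(x)^{-1}A_l(x)\Delta_lU(y)\,dt.
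$$
By (2), up to time $\tau$ the martingale entries have quadratic variation at most $C\varepsilon h\,\omega(|x-y|)^2$. The drift contributes at most $C\varepsilon h\,\omega(|x-y|)$. Since $U(y)-U(x)=U(x)(S-\mathrm{Id})$, inequality (1) yields
$$
\mathbb P\Big(\sup_{t\le\tau}|U_t(x)-U_t(y)|>C\sqrt{\varepsilon h}\,\mu\,\omega(|x-y|)\Big)\le Ce^{-\mu^2}\qquad(\mu\ge1).
$$

Apply Lemma 4 to the path-valued field $x\mapsto U_{\cdot\wedge\tau}(x)/(C\sqrt{\varepsilon h})$, with $\lambda=\theta/\sqrt{\varepsilon h}\ge1$. Since $\sqrt h\le\theta$,
$$\sqrt{\varepsilon h}\,(\lambda\omega+\Omega)\le\theta(\omega+\sqrt\varepsilon\,\Omega)\le\theta m_\varepsilon.$$
Nearest-point projection onto $Q$ is $1$-Lipschitz and leaves $U$ unchanged, so the resulting increment bound holds on $\mathbb R^d$. Comparison with a boundary point bounds $|U-\mathrm{Id}|$. Thus, outside an event of probability at most $Ce^{-\lambda^2}$,
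$$\sup_{t\le\tau}\|U_t-\mathrm{Id}\|_{0,m_\varepsilon}\le C\theta.\tag{3}$$

*Step 3: the drift factor.* By Itô's formula, $V=U^{-1}Z$ solves the ordinary differential equation
$$\dot V=U^{-1}BU\,V,\qquad V_0=z_0$$
on $[0,\tau]$. By continuity, its integrated form holds simultaneously for all $x$. On the event (3), estimate (2) gives $\|U^{-1}BU\|_{0,m_\varepsilon}\le C$. Gronwall's lemma, applied to $V(x)$ and then to $V(x)-V(y)$, gives $\|V_t-z_0\|_{0,m_\varepsilon}\le Ch$. As $h\le\theta$ and $Z=UV$,
$$\sup_{t\le\tau}\|Z_t-z_0\|_{0,m_\varepsilon}\le C\theta.\tag{4}$$

For $c_0$ small, (3) and (4) keep the quantity defining $\tau$ strictly below $1/2$ on $[0,\tau]$. By continuity $\tau=h$, and (4) proves the proposition. ∎

Let $\mathcal K(\varepsilon,R)$ be the set of pairs $X=(\phi,F)$ such that $X_0=(\mathrm{id},0)$, $X_t=X_0$ outside $Q$, and
$$
\|X_t-X_s\|_{k,m_\varepsilon}\le R\,\psi_\varepsilon(t-s),\qquad|\phi_t(x)-\phi_t(y)|\ge|x-y|/R\tag{5}
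$$
for all $0\le s<t\le1$ and all $x,y$. These sets increase with $\varepsilon$ and $R$. By Arzelà–Ascoli they are compact for the distance $\sup_t\|X_t-X'_t\|_k$. They lie in $\hat W_k\times W_k$, because each $\phi_t$ is an injective proper local diffeomorphism.

**Proposition 6.** Assume (S). There is a constant $C$ such that, for every $M\ge1$, some $R_M<\infty$ satisfies
$$\mathbb P\big(X^\varepsilon\notin\mathcal K(\varepsilon,R_M)\big)\le Ce^{-M/\varepsilon}\qquad(0<\varepsilon\le1).\tag{6}$$
In particular, each $X^\varepsilon$ belongs almost surely to $\bigcup_R\mathcal K(\varepsilon,R)$.

*Proof.* First suppose that the coefficients are smooth as in Proposition 5. Choose $n_0=n_0(M)$ so that $2^{-n}(M+n)\le c_0^2$ for all $n\ge n_0$. Apply Proposition 5 with
$$h=2^{-n},\qquad\theta_n=\sqrt{2^{-n}(M+\varepsilon n)},\qquad t_0\in2^{-n-1}\mathbb Z\cap[0,1),\qquad n\ge n_0.$$
The exceptional events have total probability at most
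$$C\sum_{n\ge0}2^{n+1}e^{-M/\varepsilon-n}\le Ce^{-M/\varepsilon}.$$
We work outside their union.

For every modulus $m$, the chain rule and the inequality $m(\lambda r)\le\lambda m(r)$ for $\lambda\ge1$ give
$$\|g-\mathrm{id}\|_{k,m}\le R\quad\Longrightarrow\quad\|f\circ g\|_{k,m}\le C_R\|f\|_{k,m},\tag{7}$$
with $C_R$ independent of $m$. Each $\phi_t$ is a composition of at most $2^{n_0}$ maps controlled at level $n_0$. Each $F_t$ is a sum of at most $2^{n_0}$ controlled increments. Hence
$$\sup_t\|X_t-X_0\|_{k,m_\varepsilon}\le C_M,\qquad|\phi_t(x)-\phi_t(y)|\ge2^{-2^{n_0}}|x-y|.$$
This gives (5) when $t-s>2^{-n_0-1}$.

Otherwise choose $n\ge n_0$ with $2^{-n-2}<t-s\le2^{-n-1}$. Let $t_0$ be the largest multiple of $2^{-n-1}$ not exceeding $s$. Then $s,t\in[t_0,t_0+2^{-n}]$, and
$$\phi_t-\phi_s=(\phi_{t_0,t}-\phi_{t_0,s})\circ\phi_{t_0}.$$
By (7), $\|X_t-X_s\|_{k,m_\varepsilon}\le C_M\theta_n\le R_M\psi_\varepsilon(t-s)$. This proves (6) for smooth coefficients.

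In general, mollify in $x$. This preserves (S) once the mollification radius is small. The coefficients converge uniformly and have a common Lipschitz constant. Along a subsequence, the corresponding pairs $X^{(j)}$ therefore converge almost surely to $X^\varepsilon$ at every rational $x$, uniformly in $t$.

The event that $X^{(j)}\in\mathcal K(\varepsilon,R_M)$ for infinitely many $j$ has probability at least $1-Ce^{-M/\varepsilon}$. On that event, compactness shows that the continuous version of $X^\varepsilon$ lies in $\mathcal K(\varepsilon,R_M)$. The last assertion follows by letting $M\to\infty$. ∎

## 4. Proofs of Theorems 1 and 2

Give $S_M=\{u:\frac12\|u\|_{L^2}^2\le M\}$ its weak topology, which is compact and metrizable. For a pseudometric $\rho$, consider the following statements, for all $M\ge0$, $\eta>0$ and $u\in S_M$:

* **(a)** $\Phi$ is $\rho$-continuous on $S_M$.
* **(b)** $\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(\rho(X^\varepsilon,\Phi(u))<\eta)\ge-M$.
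* **(c)** $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(\rho(X^\varepsilon,\Phi(S_M))\ge\eta)\le-M$.

Suppose a Hausdorff topology is generated by an increasing sequence of pseudometrics satisfying (a). Then $\{I\le M\}=\Phi(S_M)$ is compact. Statements (b) and (c), for every member of the sequence, are the Freidlin–Wentzell formulation of the LDP and are equivalent to it. For the upper bound, note that a closed set disjoint from $\Phi(S_M)$ has positive distance from it in one of the pseudometrics.

This equivalence does not require separability. The events in (b) and (c) will be measurable because our seminorms are countable suprema.

### Step 1: convergence at countably many points

Assume (S). Enumerate $\mathbb Q^d=\{x_j\}$ and put
$$\rho_0(X,X')=\sum_j2^{-j}\Big(1\wedge\sup_t|X_t(x_j)-X'_t(x_j)|\Big).$$
We use the Budhiraja–Dupuis criterion [BDM, Theorem 3.6] in the Polish space $C([0,1];\mathbb R^{2d})^{\mathbb N}$. Let $X^{\varepsilon,u}$ be the pair with drift $b+\sigma u$. The criterion gives the LDP provided (a) holds and
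$$X^{\varepsilon,u^\varepsilon}\Rightarrow\Phi(u)$$
whenever predictable $S_M$-valued controls $u^\varepsilon$ converge in law to $u$.

For $u,u'\in S_M$, Gronwall's lemma gives
$$\sup_t|\phi_t^{u'}(x)-\phi_t^u(x)|\le C_M\sup_t\Big|\int_0^t\sigma_s(\phi_s^u(x))(u'_s-u_s)\,ds\Big|.$$
If $u'\to u$ weakly, the integrals tend to zero for each $t$. They are equicontinuous in $t$, so the right side tends to zero. For predictable $S_M$-valued $u$, Gronwall's lemma also gives
$$\sup_t|\phi_t^{\varepsilon,u}(x)-\phi_t^u(x)|\le C_M\sqrt\varepsilon\,\sup_t\Big|\int_0^t\sigma_s(\phi_s^{\varepsilon,u}(x))\,d\beta_s\Big|.$$
This tends to zero in $L^2(\mathbb P)$, uniformly in $u$. The corresponding statements for $F$ are immediate. The criterion applies, so (a)–(c) hold for $\rho_0$.

### Step 2: strengthening the topology

Still assume (S). Let $\rho(X,X')$ be either $\sup_t\|X_t-X'_t\|_k$ or, when $\omega_b=o(\Omega)$, the distance $\mathcal N(X-X')$. Here $\mathcal N$ is defined like $\mathcal N_Q$, with suprema over $\mathbb R^d$. We claim that for all $R,\eta>0$ there are $\varepsilon_0,\eta_0>0$ such that
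$$X,X'\in\mathcal K(\varepsilon_0,R),\quad\rho_0(X,X')<\eta_0\quad\Longrightarrow\quad\rho(X,X')<\eta.\tag{8}$$

For the first choice of $\rho$, this follows from compactness of $\mathcal K(1,R)$.

For the second, put
$$\gamma(r)=L(r)^{-1/2}+\sup_{0<v\le r}\omega_b(v)/\Omega(v),$$
which tends to zero with $r$. We have $m_\varepsilon\le C\Omega$ and $\psi_\varepsilon\le2\psi$ everywhere. On $(0,r]$,
$$m_\varepsilon\le(\gamma(r)+\sqrt\varepsilon)\,\Omega,\qquad\psi_\varepsilon\le(\gamma(r)+\sqrt\varepsilon)\,\psi.$$
In the quotients defining $\mathcal N(X-X')$, use (5) when the time increment or the spatial increment is at most $r$. Use the supremum norm otherwise. For $X,X'\in\mathcal K(\varepsilon_0,R)$ this gives
$$\mathcal N(X-X')\le CR\big(\gamma(r)+\sqrt{\varepsilon_0}\big)+C_r\sup_t\|X_t-X'_t\|_k.$$
Choose $r$ and $\varepsilon_0$ small, and then use the first case. This proves (8).

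Now fix $M$ and take $M'>M\vee1$. For every $\varepsilon_0\in(0,1]$,
$$\Phi(S_M)\subset\mathcal K(\varepsilon_0,R_{M'}).\tag{9}$$
Otherwise a $\rho_0$-ball around some $\Phi(u)$, $u\in S_M$, would miss this compact set. Then (b) for $\rho_0$ would contradict (6).

By (8) and (9), statement (a) passes from $\rho_0$ to $\rho$. For $\varepsilon\le\varepsilon_0$, the pair $X^\varepsilon$ lies in $\mathcal K(\varepsilon_0,R_{M'})$ outside an event of probability at most $Ce^{-M'/\varepsilon}$. Since $M'>M$, statements (b) and (c) pass to $\rho$ as well. Both theorems are proved under (S).

### Step 3: integrable time dependence

Suppose the coefficients have fixed compact support and satisfy the hypothesis of Theorem 1. Let $w(t,r)$ be the largest oscillation of $\partial^\alpha b_t$, $|\alpha|\le k$, over distances at most $r$. By dominated convergence there are $1\ge r_j\downarrow0$ with $\int_0^1w(t,r_j)\,dt\le4^{-j}$.

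The modulus
$$\omega_b(r)=\sum_{j\ge1}2^{-j}(1\wedge r/r_j)$$
is at least $2^{-j}$ for $r\ge r_{j+1}$. Hence $\|b_t\|_{k,\omega_b}\le3\|b_t\|_k+\sum_j2^jw(t,r_j)$, which is integrable.

Let $T$ be the absolutely continuous increasing bijection of $[0,1]$ whose derivative is proportional to $1+\|b_t\|_{k,\omega_b}+\|\sigma_t\|_{k,\omega}^2$. In the time variable $T(t)$, the coefficients become $b_t/T'(t)$ and $\sigma_t/\sqrt{T'(t)}$. After modification on a null set of times, they satisfy (S). Controls become $u_t/\sqrt{T'(t)}$ and keep their $L^2$ norm. Suprema over time are unchanged. This proves Theorem 1 for compactly supported coefficients.

### Step 4: localization

Choose smooth compactly supported functions $0\le\chi_N\le1$ equal to $1$ on $\{|x|\le N\}$. Let $X^{\varepsilon,N}$ and $\Phi^N$ correspond to $(\chi_Nb,\chi_N\sigma)$. The preceding steps apply to them.

Fix a ball $Q$. By pathwise uniqueness and continuity, $X^\varepsilon=X^{\varepsilon,N}$ on $[0,1]\times Q$, almost surely on the event that either flow maps $[0,1]\times Q$ into $\{|x|<N\}$. By (G), this event occurs for all large $N$. Thus $X^\varepsilon$ has the asserted local regularity, and $\nabla\phi^\varepsilon_t$ is everywhere invertible. Since each $\phi^\varepsilon_t$ is a homeomorphism, $\phi^\varepsilon\in\hat W_k$.

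Given $M'>M$, linear growth and Gronwall's lemma provide $N$ such that every $\phi^u$, $u\in S_{M'}$, maps $[0,1]\times Q$ into $\{|x|\le N-2\}$. Hence $\Phi(u)=\Phi^N(u)$ on $[0,1]\times Q$. In particular $\phi^u_t$ is a local $C^k$ diffeomorphism. It is bijective because its differential equation can be solved backwards.

Statement (c) for the truncated equation, with $\eta=1$, now gives
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P\big(X^\varepsilon\ne X^{\varepsilon,N}\text{ somewhere on }[0,1]\times Q\big)\le-M'.$$
Therefore (a)–(c) hold for the original equation and the relevant seminorm on $Q$. As $Q$ is arbitrary, Theorems 1 and 2 follow. ∎

## 5. Proof of Theorem 3

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\beta$ be a real Brownian motion. For continuous $g$ on $\mathbb T$, put
$$G_g(x)=\int_0^1g(x+t)\,d\beta_t.$$
This is a stationary Gaussian process with canonical metric $d_g(x,y)=\|g(x+\cdot)-g(y+\cdot)\|_{L^2}$. That it can be unbounded for continuous $g$ is classical in the theory of random Fourier series [MP]. We need a quantitative version for every modulus.

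Besides Dudley's continuity theorem and Gaussian concentration, we use the following facts [LT, Chapters 3 and 13].

* *Fernique's lower bound.* A centred stationary Gaussian process on $\mathbb T$ satisfies $\mathbb E\sup G\ge c\int_0^\infty\sqrt{\log N(\eta)}\,d\eta$. Here $N(\eta)$ is the covering number in the canonical metric, and $c$ is absolute. A continuous stationary Gaussian field on $\mathbb R^d$ has finite entropy integral on every ball.
* *Zero–one law and integrability.* If the supremum of the absolute values of a countable centred Gaussian family has infinite mean, it is almost surely infinite.

**Lemma 7.** Let $\nu$ be a modulus with $\Omega_\nu(1)<\infty$, and let $r\le1/4$ be a negative power of $2$. There is a continuous mean-zero function $g$ on $\mathbb T$ such that
$$|g(x)-g(y)|\le C\nu(|x-y|\wedge r),$$
$$\mathbb E\sup|G_g|\ge c\,\Omega_\nu(r),\qquad\mathbb E\sup_{|x-y|\le r}|G_g(x)-G_g(y)|\ge c\,\Omega_\nu(r).$$
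The constants are absolute.

*Proof.* We use the standard Oskolkov-type discretization of a concave function. Put $N_0=1/r$ and $a_j=\nu(1/N_j)$. Let $N_{j+1}$ be the least power of two $N>N_j$ such that
$$\text{(A)}\quad\nu(1/N)\le a_j/2,\qquad\qquad\text{(B)}\quad N\nu(1/N)\ge2N_ja_j.$$
Stop if there is none. We claim that, for $h>0$,
$$c\,\nu(h\wedge r)\le\max_ja_j(1\wedge N_jh)\le\sum_ja_j(1\wedge N_jh)\le4\nu(h\wedge r).\tag{10}$$

It suffices to consider $h\le r$. The terms with $N_jh\ge1$ sum to at most $2\nu(h)$ by (A). The others sum to at most $2\nu(h)$ by (B) and concavity.

For the lower bound, it suffices to take $h=1/N$ with $N$ a power of two. Let $j$ be the last index with $N_j\le N$. If (B) fails at $N$, then $a_jN_jh>\nu(h)/2$. If (B) holds at $N$, it holds at all larger values. In that case $N_{j+1}$ exists, and (A) fails at $N_{j+1}/2\ge N$. Therefore
$$a_{j+1}\ge\tfrac12\nu(2/N_{j+1})>a_j/4\ge\nu(h)/4.$$
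This proves (10).

For a power of two $N\ge4$, choose the Rudin–Shapiro signs in
$$P_N(x)=N^{-1/2}\sum_{l=N}^{2N-1}\pm\cos2\pi lx.$$
Then $\|P_N\|_\infty\le\sqrt2$. Bernstein's inequality gives $|P_N(x+h)-P_N(x)|\le C(1\wedge Nh)$. For $0<h\le1/2$,
$$
\|P_N(\cdot+h)-P_N\|_2^2=\frac1N\sum_{l=N}^{2N-1}(1-\cos2\pi lh)
\ge1-\prod_{1\le2^i<N}|\cos(2^i\pi h)|\ge c(1\wedge Nh)^2.
$$
For the last inequality, keep only the last factor with $2^ih\le1/2$.

Set $g=\sum_ja_jP_{N_j}$. Its increment bound follows from (10), so $G_g$ has a continuous version. The summands have disjoint spectra, so (10) also gives
$$d_g(x,x+h)\ge c_1\nu(h\wedge r)\qquad(0<h\le1/2).$$
If $v\le r$ and $\eta<c_1\nu(v)$, a $d_g$-ball of radius $\eta$ lies in an arc of length $2v$. Thus $N(\eta)\ge1/(2v)$. Fernique's bound gives
$$\mathbb E\sup G_g\ge c\int_0^r\sqrt{\log(1/(2v))}\,d\nu(v)\ge c'\,\Omega_\nu(r).$$

Finally, take a Jackson kernel $J\ge0$ of degree less than $N_0$, with $\int J=1$ and $\int_{-1/2}^{1/2}|v|J(v)\,dv\le Cr$. Since $J*G_g=0$,
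$$\sup|G_g|=\sup|G_g-J*G_g|\le C\sup_{|x-y|\le r}|G_g(x)-G_g(y)|.\qquad\blacksquare$$

We also need a truncation fact.

**(T)** If (D) fails, then for every $r\in(0,1]$ and $M>0$ there is a modulus $\nu\le\omega$, constant on $[r,\infty)$, with $\Omega_\nu(r)=M$.

To see this, replace $\omega(\cdot\wedge r)$ by its chord on $[0,r']$. The resulting Dudley integral is finite. It is at least $\int_{r'}^r\sqrt L\,d\omega$, which tends to infinity as $r'\to0$. Multiplying by a suitable constant at most $1$ gives $\nu$.

### Parts 1 and 3

Let $\mathcal B$ be the Banach space of mean-zero periodic functions with norm $[g]_\omega$. For parts 1 and 3 respectively, define
$$p(g)=\mathbb E\sup_{x\in\mathbb Q}|G_g(x)|,\qquad p(g)=\mathbb E\sup_{x\ne y\in\mathbb Q}\frac{|G_g(x)-G_g(y)|}{m(|x-y|)}.$$
In each case, $p$ is a supremum of continuous seminorms on $\mathcal B$. It is unbounded on the unit ball. In part 1 this follows from Lemma 7 and (T). In part 3, Lemma 7 with $\nu=\omega$ gives a bounded family with $p(g)\ge c\,\Omega(r)/m(r)$. By concavity, this ratio is unbounded along negative powers of two.

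The uniform boundedness principle gives $g\in\mathcal B$ with $p(g)=\infty$. The corresponding supremum is then almost surely infinite. Let $f$ be the mean-zero periodic function with $f^{(k)}=g$. The equation
$$dx=dt,\qquad dy=\sqrt\varepsilon\,f(x)\,d\beta$$
has time-one map $(x,y)\mapsto(x+1,\ y+\sqrt\varepsilon\,G_f(x))$.

The $k$-th difference quotients of $G_f$ converge in $L^2$ to $G_g$. Hence, almost surely on the event that $G_f$ is $C^k$, its $k$-th derivative equals $G_g$ at every rational point. As $G_f$ is periodic, this proves part 3 and the first assertion of part 1.

For the second assertion of part 1, take $\sigma(x)=f(x+\cdot)\in L^2(\mathbb T)\cong\ell^2$. Then $F_1^\varepsilon$ has the law of $\sqrt\varepsilon\,G_f$.

### Part 2

We place rough profiles in thin tubes. At a fixed noise level, trajectories spend too little time in the tubes to lose smoothness. Along a sequence of small noise levels, they can stay in a tube at subexponential cost.

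*Construction.* For $n\ge1$ put $\delta_n=8^{-n}$ and $z_n=(4\delta_n,0)\in\mathbb R^2$. Choose a negative power of two $r_n\le1/4$ with $\omega(r_n)\le\delta_n^{k+2}$. By (T), choose $\nu_n\le\omega$, constant on $[r_n,\infty)$, with $\Omega_{\nu_n}(r_n)=4^n$. Let $g_n$ be given by Lemma 7, and let $f_n$ be its mean-zero periodic $k$-fold primitive. Then $\|f_n\|_k\le C\delta_n^{k+2}$.

Take a smooth $\chi$ supported in the unit disc and equal to $1$ on $\{|z|\le1/2\}$. Set
$$\zeta_n(x,z)=f_n(x)\,\chi\big((z-z_n)/\delta_n\big),\qquad\tilde\nu_n(r)=\nu_n(r)+(r\wedge1).$$
These satisfy
$$\|\zeta_n\|_k\le C\delta_n^2,\qquad\|\zeta_n\|_{k,\tilde\nu_n}\le C,\qquad\tilde\nu_n\le C\omega,\qquad\Omega_{\tilde\nu_n}(1)\le C4^n.$$
The supports are disjoint, so any pair of points meets at most two of them. Therefore $\zeta=\sum_n\zeta_n$ has $\|\zeta\|_{k,\omega}<\infty$.

Let $\mathbf w$ be a planar Brownian motion independent of $\beta$, and consider
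$$dx=dt,\qquad dz=\sqrt\varepsilon\,d\mathbf w,\qquad dy=\sqrt\varepsilon\,\zeta(x,z)\,d\beta.$$
Clearly $F^\varepsilon\in W_k$. The flow is
$$\phi_t^\varepsilon(x,z,y)=\Big(x+t,\ z+\sqrt\varepsilon\,\mathbf w_t,\ y+\sqrt\varepsilon\sum_nY_t^n(x,z)\Big),$$
where
$$Y_t^n(x,z)=\int_0^t\zeta_n(x+s,z+\sqrt\varepsilon\,\mathbf w_s)\,d\beta_s.$$

*Regularity for fixed $\varepsilon$.* By Theorem 1 with modulus $\tilde\nu_n$, each $Y^n$ lies in $C([0,1];C^k)$. Its derivatives are obtained by differentiating under the integral, since difference quotients converge in $L^2$. Put
$$T_n=\sup_z\operatorname{Leb}\{s\le1:|z+\sqrt\varepsilon\,\mathbf w_s|\le\delta_n\}.$$
Almost surely, the largest occupation time of a disc of radius $\delta$ by planar Brownian motion on $[0,1]$ is $O(\delta^2\log^2\delta)$ as $\delta\to0$ [DPRZ]. Hence $\sqrt{T_n}=O(n8^{-n})$ almost surely.

Condition on $\mathbf w$. For $|\alpha|\le k$ and $p,q\in\mathbb R^3$, the martingale $\partial^\alpha Y^n(p)-\partial^\alpha Y^n(q)$ has quadratic variation at most $CT_n\tilde\nu_n(|p-q|)^2$. The martingale $\partial^\alpha Y^n(p)$ has quadratic variation at most $CT_n$.

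Apply (1) and Lemma 4 with $\lambda=n$, recalling that the constant in that lemma does not depend on the modulus. For each ball $Q$,
$$\sup_t\|Y_t^n\|_{k;Q}\le C_Q\sqrt{T_n}\,(n+4^n)$$
outside an event of conditional probability at most $Ce^{-n^2}$. The right side is $O(n2^{-n})$. By Borel–Cantelli, $\sum_nY^n$ converges almost surely in $C([0,1];C^k)$. The triangular form of the flow now gives $\phi^\varepsilon\in\hat W_k$.

*Failure of the LDP.* Put $\varepsilon_n=16^{-n}$ and
$$E_n=\Big\{\sup_{t\le1}|\mathbf w_t|\le2^{-n-1}\Big\}.$$
The Brownian small-ball estimate gives $\mathbb P(E_n)\ge\exp(-C4^n)$. On $E_n$, the path $z_n+\sqrt{\varepsilon_n}\,\mathbf w$ stays within $\delta_n/2$ of $z_n$. The last coordinate of $\phi_1^{\varepsilon_n}(x,z_n,0)$ is then $4^{-n}G_{f_n}(x)$.

By Lemma 7, $\mathbb E\sup|G_{g_n}|\ge c4^n$, while the pointwise variances are uniformly bounded. Gaussian concentration gives $\mathbb P(\sup|G_{g_n}|\ge c4^n/2)\ge1/2$ for large $n$. This event is independent of $E_n$.

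Write $\varphi^y$ for the last coordinate of $\varphi$. The closed set
$$\Gamma=\Big\{\varphi\in\hat W_k:\sup_{x\in[0,1],\,|z|\le1}|\partial_x^k\varphi_1^y(x,z,0)|\ge c/2\Big\}$$
therefore satisfies $\varepsilon_n\log\mathbb P(\phi^{\varepsilon_n}\in\Gamma)\to0$.

If an LDP held with a good rate function, that function would vanish at some $\varphi\in\Gamma$. There is a point with $\varphi_1^y(x,z,0)\ne0$. At that point, the last coordinate of $\phi^\varepsilon$ is a martingale starting at zero with quadratic variation at most $C\varepsilon$. By (1), some neighbourhood of $\varphi$ has probability at most $2e^{-c'/\varepsilon}$. This contradicts the lower bound.

### Part 4

Let $f$ be a $k$-fold primitive of $\Omega(|x|)$, multiplied by a smooth compactly supported cutoff equal to $1$ near zero. Put $g=f^{(k)}$. Then $\|f\|_{k,\Omega}<\infty$, and $g$ is absolutely continuous with $g'\in L^1$. Consider
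$$dx=\sqrt\varepsilon\,d\beta,\qquad dy=f(x)\,dt.$$

For $\varepsilon>0$, the occupation measure of $\sqrt\varepsilon\,\beta$ has an almost surely bounded density $\ell$. Hence
$$\partial_x^ky_1=\int g(x+v)\ell(v)\,dv$$
is Lipschitz in $x$. For the noiseless flow this derivative is $g$, which equals $\Omega(|x|)$ near zero.

Since $r=o(\Omega(r))$, we obtain $\mathcal N_Q(X^\varepsilon-\Phi(0))\ge1$ almost surely, where $Q$ is the unit ball. The lower bound fails at $\Phi(0)$, where $I=0$. ∎

## 6. Two applications

For isotropic flows, the LDP needs no regularity beyond what is required to state it.

**Corollary 8.** Let $d\ge2$ and $b=0$. Suppose the covariance is independent of time, spatially homogeneous and isotropic. Then $X^\varepsilon$ takes values in $\hat W_k\times W_k$ and satisfies the LDP there with rate function $I$ if and only if $F_1^1$ has a $C^k$ version.

*Proof.* Necessity is immediate. Suppose $F_1^1$ is $C^k$. Almost sure convergence in a Gaussian space implies $L^2$ convergence, so $\sigma$ is $C^k$ as an $\ell^2$-valued map. Its derivatives have constant norms, so (G) holds.

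Let $\mu$ be the trace of the spectral measure. It is rotation invariant and has a finite moment of order $2k$. For $d\ge2$, the spherical average of $1-\cos(\xi\cdot h)$ is comparable to $1\wedge|\xi|^2|h|^2$. Thus
$$
|\nabla^k\sigma(x+h)-\nabla^k\sigma(x)|\asymp q(|h|),\qquad
q(r)^2=\int(1\wedge r^2|\xi|^2)\,|\xi|^{2k}\,\mu(d\xi).
$$
If $q\equiv0$, then $\sigma$ is constant and Theorem 1 applies. Otherwise $q$ is nondecreasing, $q(r)/r$ is nonincreasing, and $q(0+)=0$. On $[0,1]$ it is therefore comparable to its least concave majorant, which defines a modulus $\omega$.

Each scalar component of $\nabla^kF_1^1$ is a continuous stationary Gaussian field. By Fernique's theorem, its canonical metric has finite entropy integral on the unit ball. The same holds for the maximum of these finitely many metrics, as one sees by intersecting covers. That maximum is comparable to $\omega(|x-y|)$. Hence (D) holds, and Theorem 1 applies. ∎

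**Corollary 9.** Let $H$ be a separable Hilbert space of vector fields with $\|v\|_{k,\omega}\le C\|v\|_H$, where $\omega$ satisfies (D). Let $(\sigma_l)$ be an orthonormal basis of $H$, and let $b=0$. Then $\phi_1^\varepsilon$ satisfies the LDP in $G^k$ with good rate function
$$h\longmapsto\inf\Big\{\tfrac12\int_0^1\|v_t\|_H^2\,dt:\ h\text{ is the time-one flow of }v\Big\}.$$

*Proof.* Apply Parseval's identity to the functionals $v\mapsto\partial^\alpha v^i(x)$, to their increments in $x$, and to their first-order Taylor remainders for $|\alpha|<k$. This shows that $\sigma\in C^k$ and $\|\sigma\|_{k,\omega}<\infty$. Now apply Theorem 1 and the contraction principle, with $v_t=\sum_lu_{l,t}\sigma_l$. ∎

In the image matching model of [BDM, Section 5], $H$ embeds in $C^{m,1/2}$, and the LDP for the prior is proved in $G^{m-3}$. Corollary 9 gives it in $G^m$ under the same assumptions. This closes the three-derivative gap discussed after their Proposition 5.2.
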